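\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}

\title[Completions and semilocal rings]{\textbf{Completions of $\mathbb{N}^k$ and projective modules over semilocal rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

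\begin{document}

\begin{abstract}
We determine the monoids of countably generated projective modules over arbitrary semilocal rings. In terms of dimension vectors, they are exactly the submonoids of $(\N\cup\{\infty\})^k$ that contain the vector $u$ of the ring and are closed under subtraction of $u$ and under suprema of increasing sequences. The proof identifies the monoid with a completion of $\N^k$ along a relation that records zero products of matrices, and shows that every admissible relation occurs. As an application, we obtain a semilocal ring with infinitely many indecomposable projective modules, one of which is not finitely generated modulo its radical.
\end{abstract}

\maketitle
\section*{Introduction}

By a theorem of Kaplansky (\cite{kap}), every projective module over a ring $R$ is a direct sum of countably generated ones, and so the study of projective modules leads to the monoid $\V^*(R)$ of isomorphism classes of countably generated projective right $R$-modules. Suppose that $R$ is semilocal, that is, semisimple artinian modulo its Jacobson radical $J$, and that it has $k$ simple modules. Their multiplicities in $P/PJ$ form the dimension vector of a projective module $P$, and P\v{r}\'{\i}hoda proved in \cite{pri} that this vector determines $P$. Hence $\V^*(R)$ is a submonoid of $\Nb^k$, where $\Nb=\N\cup\{\infty\}$. The realization problem for semilocal rings asks which submonoids appear in this way.

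For finitely generated projective modules the answer is known. Fuller and Shutters showed in \cite{fs} that only finitely many of them are indecomposable, and Facchini and Herbera proved in \cite{fh} that the monoids they form are the intersections of $\N^k$ with subgroups of $\Z^k$ containing a strictly positive vector. Infinitely generated modules behave differently. Gerasimov and Sakhaev (\cite{gs}) found a projective module that is finitely generated modulo its radical without being finitely generated, and the monoid of their ring was computed in \cite{dpp}. The most general results are due to Herbera and P\v{r}\'{\i}hoda. They solved the problem for noetherian semilocal rings in \cite{hp1}, where the monoids are the solution sets of finite systems of homogeneous linear equations and congruences. In \cite{hp2} they realized, with non-noetherian rings, the solution sets of finite systems that may also involve inequalities. This left the general case open. As far as we know, it has not even been decided whether $\V^*(R)$ must be finitely generated.

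Here we solve the problem for all semilocal rings. Let $u\in\N^k$ have strictly positive coordinates. We prove in Theorem~\ref{thm:main} that \emph{a submonoid $M$ of $\Nb^k$ containing $u$ is the monoid $\V^*(R)$ of a semilocal ring with dimension vector $u$ if and only if $M$ is closed under suprema of increasing sequences and $x\in M$ whenever $x+u\in M$.}

The idea comes from the theory of the Cuntz semigroup. Antoine, Bosa and Perera showed in \cite{abp} that, for many C$^*$-algebras, the semigroup built from countably generated Hilbert modules is a completion of the semigroup built from finite matrices: one adds the suprema of rapidly increasing sequences, encoded as intervals. In Section~\ref{sec:completions} we apply this procedure to $\N^k$, with the way-below relation replaced by an auxiliary relation, as in \cite{apt}. Our relations are not required to interpolate. In Section~\ref{sec:suprema} we attach such a relation to a semilocal ring, using the equations $ba=0$ between finite matrices, and we prove that its completion is $\V^*(R)$. This step builds on Whitehead's description of projective modules as direct limits (\cite{whi}) and on the matrix criteria of \cite{fhs} for modules that are finitely generated modulo the radical. A Cuntz semigroup for general rings, based on countably generated projective modules, has been developed in \cite{aabpv}.

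The advantage of the relation over the monoid is that it involves only finite data, so it can be followed through universal constructions. In Section~\ref{sec:existence} we realize every admissible relation by an algebra with generic zero products, using Bergman's theory of coproducts (\cite{ber}). In Section~\ref{sec:localization} we prove that the relation does not change when the algebra is made semilocal by universal localization. Universal constructions followed by localization were already used in \cite{gs} and \cite{fh}. What is new here is the control of all zero products, and through them of all projective modules. Section~\ref{sec:applications} contains examples, together with a description of the monoids $\V^*(R)$ that can occur when all projective left $R$-modules are free.

\section{Notation and preliminaries}

Rings are unital, and modules are right modules unless we say otherwise. Elements of a free module $A^m$ are columns, so that an $n\times m$ matrix is a map $A^m\to A^n$. We put $\N=\{0,1,2,\dots\}$, and we order $\Z^k$ and $\Nb^k$ coordinatewise. The elements of $\N^k$ are called \emph{finite}.

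We fix a vector $u=(u_1,\dots,u_k)$ of positive integers and a ring
\[
S=M_{u_1}(D_1)\times\dots\times M_{u_k}(D_k)\,,
\]
where the $D_i$ are division rings. For a countably generated $S$-module $U$, we denote by $\dim U\in\Nb^k$ the vector of multiplicities of the $k$ simple modules in $U$. Thus $\dim S=u$.

\begin{definition}
A \emph{ring over $S$} is a ring $A$ with a homomorphism $A\to S$, written $a\mapsto\bar a$ and applied entrywise to matrices. If this homomorphism is onto and its kernel is the Jacobson radical, we say that $A$ is \emph{semilocal with residue ring $S$}. For a countably generated $A$-module $L$ and an $n\times m$ matrix $b$ over $A$, we put
\[
\dim L=\dim (L\otimes_AS)\,,\qquad \rk b=\dim(\im\bar b)\,,\qquad \nul b=\dim(\ker\bar b)\,.
\]
\end{definition}

Note that $\nul b=mu-\rk b$ and $\dim(\coker b)=nu-\rk b$. The $i$th coordinate of $\rk b$ is the ordinary rank of the $i$th component of $\bar b$, viewed as a matrix over $D_i$. The usual rules for ranks therefore apply, and rows give the same rank as columns.

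We shall need the following two results.

\begin{theorem}\label{thm:prihoda}
{\rm (\cite{pri})} Let $R$ be a ring with Jacobson radical $J$, and let $P$, $Q$ be projective $R$-modules. If $P/PJ\cong Q/QJ$, then $P\cong Q$.
\end{theorem}

If $R$ is semilocal with residue ring $S$, the map $\dim\colon\V^*(R)\to\Nb^k$ is therefore injective, and we identify $\V^*(R)$ with its image. Projective left modules give in the same way a submonoid $\V^*(R^\op)$ of $\Nb^k$.

\begin{theorem}\label{thm:bergman}
{\rm (\cite[Section 2]{ber})} Let $B_1$ and $B_2$ be rings containing a semisimple artinian ring $E$ as a unital subring, and let $B$ be their coproduct over $E$. Then:
\begin{enumerate}[{\rm (i)}]
\item $B$ is projective as a right module over $B_1$ and over $B_2$.
\item Every submodule of a free $B$-module is isomorphic to
\[
(L_1\otimes_{B_1}B)\oplus(L_2\otimes_{B_2}B)
\]
for some $B_1$-module $L_1$ and some $B_2$-module $L_2$.
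\end{enumerate}
\end{theorem}

\section{Admissible relations and their completions}\label{sec:completions}

This section involves no rings. We introduce the relations along which $\N^k$ will be completed, and we characterize the monoids that result.

\begin{definition}\label{dfn:admissible}
A relation $\prec$ on $\Z^k$ is \emph{admissible} if it has the following properties:
\begin{enumerate}[{\rm (i)}]
\item If $c\prec d$, then $c\leq d$.
\item If $c'\leq c\prec d\leq d'$, then $c'\prec d'$.
\item If $c\prec d$ and $c'\prec d'$, then $c+c'\prec d+d'$.
\item $tu\prec tu$ for every $t\in\Z$.
\end{enumerate}
The \emph{opposite} relation is defined by $c\prec^\op d$ if $-d\prec-c$.
\end{definition}

The opposite of an admissible relation is admissible. By (iii) and (iv), for any $t\in\Z$ we have $c\prec d$ if and only if $c+tu\prec d+tu$.

\begin{definition}
Let $\prec$ be admissible. A sequence $(c_n)$ in $\N^k$ is \emph{rapidly increasing} if $c_n\prec c_{n+1}$ for every $n$. The \emph{completion} $\C(\prec)$ is the set of suprema in $\Nb^k$ of rapidly increasing sequences.
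\end{definition}

As in \cite{abp}, it is convenient to replace a sequence by the interval that it generates, which here is the set of finite vectors below its supremum.

\begin{lemma}\label{lem:interval}
Let $\prec$ be admissible and let $x\in\Nb^k$. The following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $x\in\C(\prec)$.
\item For every $c\in\N^k$ with $c\leq x$, there is $d\in\N^k$ with $c\prec d\leq x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) $\Rightarrow$ (ii): Let $(c_n)$ be rapidly increasing with supremum $x$. Since $c$ is finite, $c\leq c_n$ for some $n$, and we may take $d=c_{n+1}$.

(ii) $\Rightarrow$ (i): Let $x^{(n)}$ have coordinates $\min(x_i,n)$. Put $c_1=0$, and choose inductively $c_{n+1}\in\N^k$ with $\max(c_n,x^{(n)})\prec c_{n+1}\leq x$. This sequence is rapidly increasing and has supremum $x$.
\end{proof}

In particular, a finite vector $x$ belongs to $\C(\prec)$ if and only if $x\prec x$.

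\begin{definition}
A submonoid $M$ of $\Nb^k$ is \emph{closed} if it contains the supremum in $\Nb^k$ of each of its increasing sequences. It is \emph{saturated} if $u\in M$ and if every $x\in\Nb^k$ with $x+u\in M$ belongs to $M$.
\end{definition}

Given a submonoid $M$ of $\Nb^k$ and $c$, $d\in\Z^k$, write $c\prec_M d$ if there are $x\in M$ and $t\in\Z$ such that, for every $i$,
\begin{equation}\label{eq:precM}
\begin{cases}
c_i\leq x_i+tu_i\leq d_i & \text{if } x_i<\infty\,,\\
c_i<d_i & \text{if } x_i=\infty\,.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:completions}
The completion of an admissible relation is a closed saturated submonoid of $\Nb^k$. Conversely, if $M$ is a closed saturated submonoid, then $\prec_M$ is admissible and $\C(\prec_M)=M$.
\end{proposition}
\begin{proof}
Let $\prec$ be admissible. Sums of rapidly increasing sequences are rapidly increasing, and so are the constant sequences $0$ and $u$. Hence $\C(\prec)$ is a submonoid containing $u$. It is closed by Lemma~\ref{lem:interval}, because a finite vector below the supremum of an increasing sequence lies below one of its terms. Suppose that $x+u\in\C(\prec)$, and let $c\leq x$ be finite. There is a finite $d$ with $c+u\prec d\leq x+u$, and then $c\prec d-u\leq x$. Thus $x\in\C(\prec)$.

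Now let $M$ be closed and saturated. Properties (i) and (ii) of Definition~\ref{dfn:admissible} are clear for $\prec_M$, and (iv) follows by taking $x=0$. If $(x,t)$ and $(x',t')$ witness $c\prec_Md$ and $c'\prec_Md'$, then $(x+x',t+t')$ witnesses $c+c'\prec_Md+d'$. Indeed, when $x_i+x_i'=\infty$, one of the inequalities $c_i\leq d_i$ and $c_i'\leq d_i'$ is strict.

Let $x\in M$ and let $c\leq x$ be finite. Put $d_i=x_i$ if $x_i<\infty$, and $d_i=c_i+1$ otherwise. Then $c\prec_Md\leq x$, which shows that $M\subseteq\C(\prec_M)$.

Finally, let $z$ be the supremum of a rapidly increasing sequence $(c_n)$. After dropping finitely many terms, we may assume that every $c_n$ agrees with $z$ in the coordinates where $z$ is finite. Let $(x_n,t_n)$ witness $c_n\prec_Mc_{n+1}$, and put $y_n=x_n+t_nu$. Then $y_n\geq c_n\geq0$, so $y_n\in M$ by saturation. If $z_i<\infty$, then $c_n$ and $c_{n+1}$ have the same $i$th coordinate, and \eqref{eq:precM} forces the $i$th coordinate of $y_n$ to be $z_i$. Therefore $c_n\leq y_n\leq z$. Since $\Nb$ is well ordered, $(y_n)$ has an increasing subsequence. Its supremum is $z$, and so $z\in M$.
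\end{proof}

\section{Projective modules as suprema}\label{sec:suprema}

We now attach an admissible relation to every ring over $S$, and we compute its completion in the semilocal case.

\begin{definition}\label{dfn:relation}
Let $A$ be a ring over $S$, and let $c$, $d\in\Z^k$. We write $c\prec_Ad$ if there are $t\in\Z$ and matrices $a$, $b$ over $A$ such that
\[
ba=0\,,\qquad c+tu\leq\rk a\,,\qquad \nul b\leq d+tu\,.
\]
\end{definition}

\begin{lemma}\label{lem:relation}
The relation $\prec_A$ is admissible, and the relation of the ring $A^\op$ over $S^\op$ is its opposite.
\end{lemma}
\begin{proof}
If $ba=0$, then $\im\bar a\subseteq\ker\bar b$, which gives (i) in Definition~\ref{dfn:admissible}. Property (ii) is clear, (iii) follows by taking diagonal sums, and (iv) by taking $a=1$ and $b=0$. If $b$ has $m$ columns, transposition turns $ba=0$ into the equation $a^Tb^T=0$ over $A^\op$, and
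\[
\rk b^T=mu-\nul b\,,\qquad \nul a^T=mu-\rk a\,.
\]
This proves the second assertion.
\end{proof}

Observe that $\prec_A$ is contained in a given admissible relation $\prec$ as soon as $\rk a\prec\nul b$ for all matrices over $A$ with $ba=0$.

\begin{lemma}\label{lem:cancel}
Let $R$ be semilocal with residue ring $S$, and let $c$, $d\in\N^k$ satisfy $c\prec_Rd$. Then one can take $t=0$ in Definition~\ref{dfn:relation}.
\end{lemma}
\begin{proof}
If $t<0$, replace $a$ by its diagonal sum with the identity matrix of size $-t$, and add $-t$ zero columns to $b$.

Suppose that $t>0$. Then $\rk a\geq u$, so $\im\bar a$ contains a copy of $S$. Hence there are a row $r$ and a column $s$ over $R$ with $\bar r\bar a\bar s=1$. The element $ras$ is a unit, and after changing $r$ we may assume that $ras=1$. Put
\[
a'=(1-asr)a\,,\qquad b'=\begin{pmatrix}b\\ r\end{pmatrix}.
\]
Then $b'a'=0$, $\im\bar a'=\im\bar a\cap\ker\bar r$ and $\ker\bar b'=\ker\bar b\cap\ker\bar r$. Both $\im\bar a$ and $\ker\bar b$ contain $\bar a\bar s$, so $\bar r$ maps each of them onto $S$. It follows that $\rk a'=\rk a-u$ and $\nul b'=\nul b-u$. We have thus replaced $t$ by $t-1$, and we may repeat the argument.
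\end{proof}

\begin{theorem}\label{thm:description}
Let $R$ be semilocal with residue ring $S$. Then
\[
\V^*(R)=\C(\prec_R)\qquad\text{and}\qquad \V^*(R^\op)=\C(\prec_R^\op)\,.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:relation}, it is enough to prove the first equality.

A countably generated projective module $P$ is the image of an idempotent endomorphism $e$ of the free module $\bigcup_mR^m$. Choose $m_1<m_2<\cdots$ with $e(R^{m_n})\subseteq R^{m_{n+1}}$. Let
\[
a_n\colon R^{m_n}\to R^{m_{n+1}}\qquad\text{and}\qquad b_n\colon R^{m_{n+1}}\to R^{m_{n+2}}
\]
be the restrictions of $e$ and $1-e$, respectively. Then $b_na_n=0$. The elements of $\ker\bar b_n$ are fixed by $\bar e$, so they lie in $\im\bar a_{n+1}$. Hence $\nul b_n\leq\rk a_{n+1}$, and $\rk a_n\prec_R\rk a_{n+1}$. Since $P\otimes_RS$ is the ascending union of the modules $\im\bar a_n$, we get $\dim P=\sup\rk a_n\in\C(\prec_R)$.

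Conversely, let $(c_n)$ be rapidly increasing. By Lemma~\ref{lem:cancel}, there are matrices $a_n$, $b_n$ with $b_na_n=0$ and
\[
c_n\leq\rk a_n\leq\nul b_n\leq c_{n+1}\,.
\]
Let $F_n=R^{m_n}$ be the domain of $b_n$. As $\nul b_n\leq\rk a_{n+1}$, there is a map $S^{m_n}\to\im\bar a_{n+1}$ that is injective on $\ker\bar b_n$. It lifts to a map of the form
\[
f_n=a_{n+1}s_n\colon F_n\to F_{n+1}\,.
\]
The matrix $\left(\begin{smallmatrix}f_n\\ b_n\end{smallmatrix}\right)$ is injective over $S$. It is therefore left invertible over $S$, and hence over $R$. Write $r_nf_n+w_nb_n=1$. Multiplying on the right by $a_n$, we obtain $r_nf_na_n=a_n$. Thus $r_{n+1}f_{n+1}f_n=f_n$, and by induction
\begin{equation}\label{eq:ML}
f_n=r_{n+1}\cdots r_p\,f_p\cdots f_{n+1}f_n\qquad\text{for all }p>n\,.
\end{equation}

Let $P$ be the direct limit of $(F_n,f_n)$. We check, as in \cite{whi}, that $P$ is projective. For any module $L$, equation \eqref{eq:ML} shows that the image of $\Hom(F_p,L)$ in $\Hom(F_n,L)$ is the same for all $p>n$. These inverse systems thus satisfy the Mittag-Leffler condition, and so the functor $\Hom(P,-)=\varprojlim\Hom(F_n,-)$ is exact.

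The map $\bar f_n$ takes values in $\im\bar a_{n+1}$ and is injective on $\im\bar a_n$. Therefore $P\otimes_RS$ is an ascending union of copies of the modules $\im\bar a_n$, and $\dim P=\sup\rk a_n=\sup c_n$.
\end{proof}

\section{Existence of rings with a given relation}\label{sec:existence}

To realize an admissible relation, we adjoin a generic zero product for each pair that the relation allows. We must then see that no further pairs appear, and for this we need to know the submodules of free modules.

\begin{lemma}\label{lem:generic}
Let $K$ be a field and let $m_1,\dots,m_q$ be positive integers. Let $A$ be the $K$-algebra generated by the entries of $m_j\times m_j$ matrices $x_j$, $y_j$, for $1\leq j\leq q$, subject only to the relations $y_jx_j=0$. Then:
\begin{enumerate}[{\rm (i)}]
\item Every matrix $b$ over $A$ with $bx_j=0$ has the form $b'y_j$.
\item Every finitely generated submodule of a free $A$-module is isomorphic to $A^t\oplus\bigoplus_j(\coker x_j)^{n_j}$ for some $t$, $n_j\in\N$.
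\end{enumerate}
\end{lemma}
\begin{proof}
Let $T_j$ be the five-dimensional algebra spanned by orthogonal idempotents $e_{j1}$, $e_{j2}$, $e_{j3}$ with sum $1$ and by elements $\xi_j=e_{j2}\xi_je_{j1}$ and $\eta_j=e_{j3}\eta_je_{j2}$, with $\eta_j\xi_j=0$. Put $T=\prod_jT_j$, and let $E\cong K^{3q}$ be the span of the $e_{j\alpha}$. With $N=3\sum_jm_j$, embed $E$ unitally in $M_N(K)$ by sending $e_{j\alpha}$ to a diagonal idempotent of rank $m_j$. Let $B$ be the coproduct of $M_N(K)$ and $T$ over $E$.

There is a homomorphism $B\to M_N(A)$ that fixes $M_N(K)$ and sends $\xi_j$ and $\eta_j$ to the matrices whose only nonzero blocks are $x_j$ and $y_j$, in the positions given by the idempotents. On the other hand, $B=M_N(A')$, where $A'$ is the centralizer of the matrix units, and the blocks of $\xi_j$ and $\eta_j$ define a homomorphism $A\to A'$. The resulting maps between $B$ and $M_N(A)$ are mutually inverse, as one checks on generators. We identify $B$ with $M_N(A)$.

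Right multiplication by $\eta_j$ and by $\xi_j$ gives an exact sequence of left $T$-modules $0\to Te_{j3}\to Te_{j2}\to Te_{j1}$. By Theorem~\ref{thm:bergman}(i), the sequence
\[
0\longrightarrow Be_{j3}\longrightarrow Be_{j2}\longrightarrow Be_{j1}
\]
is also exact. Exactness at $Be_{j2}$ is statement (i). Exactness at $Be_{j3}$ says that $by_j=0$ implies $b=0$, that is, $\Hom_A(\coker y_j,A)=0$.

A right $T_j$-module is a complex of three vector spaces, and such a complex splits. Hence every $T$-module is a direct sum of copies of the modules
\[
e_{j\alpha}T\,,\qquad e_{j2}T/\xi_jT\,,\qquad e_{j3}T/\eta_jT\,.
\]
Induction to $B$, followed by the Morita equivalence between $B$ and $A$, turns these into $A^{m_j}$, $\coker x_j$ and $\coker y_j$, respectively. It turns the simple $M_N(K)$-module into $A$. By Theorem~\ref{thm:bergman}(ii), a submodule $L$ of a free $A$-module is thus a direct sum of copies of $A$, $\coker x_j$ and $\coker y_j$. No nonzero summand of the last kind can occur, because $\Hom_A(\coker y_j,A)=0$. If $L$ is finitely generated, only finitely many summands are nonzero.
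\end{proof}

\begin{proposition}\label{prop:generic}
Suppose that $S$ is an algebra over a field $K$, and let $\prec$ be admissible. Then there is a $K$-algebra $A$ with a surjective homomorphism $A\to S$ such that $\prec_A$ equals $\prec$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the set of pairs $\lambda=(X_\lambda,Y_\lambda)$ of square matrices over $S$, of a common size $m_\lambda$, such that
\[
Y_\lambda X_\lambda=0\qquad\text{and}\qquad \rk X_\lambda\prec\nul Y_\lambda\,.
\]
Let $A$ be the $K$-algebra generated by the entries of $m_\lambda\times m_\lambda$ matrices $x_\lambda$, $y_\lambda$, for $\lambda\in\Lambda$, subject to $y_\lambda x_\lambda=0$. Define $A\to S$ by $\bar x_\lambda=X_\lambda$ and $\bar y_\lambda=Y_\lambda$. For $s\in S$ we have $\rk s\leq u\prec u$, so $(s,0)\in\Lambda$, and the homomorphism is onto.

Suppose that $c\prec d$. To prove that $c\prec_Ad$, we may add a multiple of $u$ to both vectors and assume that $0\leq c\leq d\leq mu$ for some $m\geq1$. Choose submodules $U\subseteq U'$ of $S^m$ of dimensions $c$ and $d$, and matrices $X$, $Y\in M_m(S)$ with $\im X=U$ and $\ker Y=U'$. Then $\lambda=(X,Y)$ belongs to $\Lambda$, and the equation $y_\lambda x_\lambda=0$ gives $c\prec_Ad$.

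For the reverse inclusion, let $ba=0$ over $A$, where $b$ is $n\times m$. We must show that $\rk a\prec\nul b$. The algebra $A$ is the direct limit of the algebras defined in the same way from the finite subsets of $\Lambda$. The equation $ba=0$ lifts to one of these, and the lifted matrices have the same images over $S$. We may therefore work over an algebra $A$ as in Lemma~\ref{lem:generic}, in which the vectors $c_j=\rk x_j$ and $d_j=\nul y_j$ satisfy $c_j\prec d_j$.

Let $L=bA^m\subseteq A^n$. By Lemma~\ref{lem:generic}(ii),
\[
L\cong A^t\oplus\bigoplus_j(\coker x_j)^{n_j}\,.
\]
Since $L$ is a quotient of $\coker a$, we have
\[
tu+\sum_jn_j(m_ju-c_j)=\dim L\leq mu-\rk a\,.
\]
The inclusion in $A^n$ of a summand $\coker x_j$ is given by a matrix whose product with $x_j$ is zero. By Lemma~\ref{lem:generic}(i), this matrix has rank at most $\rk y_j=m_ju-d_j$. The columns of all these matrices, together with $t$ further columns, generate $L$. Hence
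\[
mu-\nul b=\rk b\leq tu+\sum_jn_j(m_ju-d_j)\,.
\]
With $h=m-t-\sum_jn_jm_j\in\Z$, the two inequalities give
\[
\rk a\ \leq\ hu+\sum_jn_jc_j\ \prec\ hu+\sum_jn_jd_j\ \leq\ \nul b\,,
\]
as required.
\end{proof}

\section{Passage to semilocal rings}\label{sec:localization}

Let $A$ be a ring with a surjective homomorphism $A\to S$, whose kernel we call $I$. Let $\Sigma$ be the set of square matrices $\sigma$ over $A$ such that $\bar\sigma$ is invertible, and let $R=A_\Sigma$ be the ring obtained by universally inverting them (see \cite{cohn}). The homomorphism $A\to S$ factors through $R$, which thus becomes a ring over $S$. We keep the same name for a matrix over $A$ and for its image over $R$. Our aim is to show that $\prec_R$ equals $\prec_A$. The first lemma is standard.

\begin{lemma}\label{lem:semilocal}
Every matrix over $R$ has the form $p\sigma^{-1}q$, where $p$, $q$ are matrices over $A$ and $\sigma\in\Sigma$. The ring $R$ is semilocal with residue ring $S$.
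\end{lemma}
\begin{proof}
Matrices of this form are closed under sums, since $\Sigma$ is closed under diagonal sums. They are closed under products, since
\[
p\sigma^{-1}q\,p'\tau^{-1}q'=\begin{pmatrix}p&0\end{pmatrix}\begin{pmatrix}\sigma&-qp'\\0&\tau\end{pmatrix}^{-1}\begin{pmatrix}0\\q'\end{pmatrix}.
\]
They include the matrices over $A$ and the entries of each $\sigma^{-1}$, so they exhaust the matrices over $R$.

If $a=p\sigma^{-1}q$ and $\sigma$ is $t\times t$, then row and column operations over $R$ transform
\begin{equation}\label{eq:linear}
a'=\begin{pmatrix}p&0\\ \sigma&q\end{pmatrix}
\end{equation}
into the diagonal sum of $a$ and the identity matrix of size $t$. Hence, if $a\in R$ and $\bar a$ is a unit, then $a'\in\Sigma$ and $a$ is a unit. The kernel of $R\to S$ is therefore contained in the Jacobson radical, and equality holds because $S$ is semisimple.
\end{proof}

To study zero products over $R$, we shall approximate an $R$-module by $A$-modules. If $v=(v_1,\dots,v_m)$ is a row of elements of an $A$-module $F$, we write $\rk v$ for the dimension of the submodule of $F/FI$ generated by their classes.

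\begin{definition}
An $A$-module $F$ is \emph{controlled} if
\[
\rk a\prec_A mu-\rk v
\]
whenever $l\geq0$, $v$ is a row of $m$ elements of $F\oplus A^l$, and $a$ is a matrix over $A$ with $va=0$. A map $F\to F'$ is \emph{neutral} if it induces an isomorphism $F/FI\to F'/F'I$.
\end{definition}

A row of elements of $A^n$ is just a matrix, so $A^n$ is controlled by the definition of $\prec_A$. Given a directed system of controlled modules and neutral maps, the maps into the limit are neutral, and the limit is controlled. Indeed, an equation $va=0$ already holds at some stage, and neutral maps preserve $\rk v$.

\begin{lemma}\label{lem:steps}
Let $F$ be controlled, let $\sigma\in\Sigma$ be $t\times t$, and let $z$ be a row of $t$ elements of $F$. In each of the following cases, $F'$ is controlled and the natural map $F\to F'$ is neutral:
\begin{enumerate}[{\rm (i)}]
\item $F'=(F\oplus A^t)/wA^t$, where $w=e\sigma-z$ and $e$ is the row of basis vectors of $A^t$.
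\item $z\sigma=0$ and $F'=F/zA^t$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $F'\oplus A^l$ is obtained from the controlled module $F\oplus A^l$ by the same operation. It is thus enough to consider equations $v'a=0$, where $v'$ is a row of $m$ elements of $F'$.

(i). Since $\bar\sigma$ is invertible, the classes of the entries of $w$ freely generate a complement of $F/FI$ in $F/FI\oplus S^t$. Hence $F\to F'$ is neutral. Moreover, if $v$ is a lift of $v'$ to $F\oplus A^t$, then the concatenated row $(v,w)$ has rank $\rk v'+tu$. There is a matrix $h$ with $va=wh$, that is, $(v,w)\left(\begin{smallmatrix}a\\-h\end{smallmatrix}\right)=0$. As $F$ is controlled,
\[
\rk a\leq\rk\begin{pmatrix}a\\-h\end{pmatrix}\prec_A(m+t)u-\rk(v,w)=mu-\rk v'\,.
\]

(ii). Since $z\sigma=0$ and $\bar\sigma$ is invertible, the entries of $z$ lie in $FI$. Hence $F\to F'$ is neutral, and $\rk(v,z)=\rk v'$ for any lift $v$ of $v'$ to $F$. Write $va=zh$. Then
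\[
(v,z)\begin{pmatrix}a&0\\-h&\sigma\end{pmatrix}=0\,,
\]
and the block matrix has rank $\rk a+tu$. It follows that
\[
\rk a+tu\prec_A(m+t)u-\rk v'\,,
\]
and we may subtract $tu$ from both sides.
\end{proof}

\begin{proposition}\label{prop:localization}
The relations $\prec_R$ and $\prec_A$ coincide.
\end{proposition}
\begin{proof}
A zero product over $A$ remains one over $R$, with the same ranks. So we only have to prove that $\rk a\prec_A\nul b$ whenever $ba=0$ over $R$. Let $b$ be $n\times m$.

\smallskip
\emph{\underline{Claim 1:} There is a neutral map $A^n\to G$, where $G$ is a controlled $A$-module whose structure extends to $R$.}
\smallskip

Let $F$ be controlled. Let $F^\sharp$ be obtained by performing operation (i) of Lemma~\ref{lem:steps} simultaneously for all pairs $(\sigma,z)$, with a new free summand for each pair. Performing it for finitely many pairs amounts to performing it once, with the diagonal sum of the matrices and the concatenation of the rows. The modules so obtained are controlled, the maps between them are neutral, and $F^\sharp$ is their direct limit. Thus $F^\sharp$ is controlled and $F\to F^\sharp$ is neutral. The same argument applies to the quotient $F^\flat$ of $F$ obtained by performing operation (ii) for all pairs with $z\sigma=0$.

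Put $F_0=A^n$ and $F_{j+1}=(F_j^\sharp)^\flat$, and let $G$ be the direct limit. Then $G$ is controlled and $A^n\to G$ is neutral. Right multiplication by any $\sigma\in\Sigma$ on rows of elements of $G$ is surjective by the first operation and injective by the second. By the universal property of $R$, the action of $A$ on $G$ extends to $R$.

\smallskip
\emph{\underline{Claim 2:} If $a$ is a matrix over $A$, then $\rk a\prec_A\nul b$.}
\smallskip

Let $\theta\colon R^n\to G$ be the $R$-linear map that agrees with $A^n\to G$ on the basis vectors, and let $\pi\colon G\to G/GI\cong S^n$ be the quotient map. The $A$-linear map $\pi$ is $R$-linear, because $\pi(z\sigma^{-1})\sigma=\pi(z)$ for every $\sigma\in\Sigma$ and every row $z$ of the corresponding length. Hence $\pi\theta$ is the reduction map $R^n\to S^n$. Let $v$ be the row formed by the images under $\theta$ of the columns of $b$. Then $\rk v=\rk b$ and $va=0$. Since $G$ is controlled, $\rk a\prec_Amu-\rk b=\nul b$.

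\smallskip
For a general $a$, write $a=p\sigma^{-1}q$ as in Lemma~\ref{lem:semilocal}, with $\sigma$ of size $t$. Let $a'$ be the matrix \eqref{eq:linear}, which has entries in $A$, and put
\[
b'=\begin{pmatrix}b&-bp\sigma^{-1}\end{pmatrix}.
\]
Then $b'a'=0$ and $\rk a'=\rk a+tu$. Also $\rk b'=\rk b$, so that $\nul b'=\nul b+tu$. Claim 2, applied to $a'$ and $b'$, now gives $\rk a\prec_A\nul b$.
\end{proof}

We can now solve the realization problem. Every vector $u$ is covered by the statement, since one may take $S=\prod_iM_{u_i}(K)$ for any field $K$.

\begin{theorem}\label{thm:main}
For every semilocal ring $R$ with residue ring $S$, the monoid $\V^*(R)$ is closed and saturated. If $S$ is an algebra over a field, then conversely:
\begin{enumerate}[{\rm (i)}]
\item Every admissible relation $\prec$ equals $\prec_R$ for some semilocal ring $R$ with residue ring $S$. Hence the pairs $(\V^*(R),\V^*(R^\op))$ arising from such rings are exactly the pairs $(\C(\prec),\C(\prec^\op))$ with $\prec$ admissible.
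\item Every closed saturated submonoid of $\Nb^k$ equals $\V^*(R)$ for some semilocal ring $R$ with residue ring $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:description} and Proposition~\ref{prop:completions}. For (i), take the algebra $A$ of Proposition~\ref{prop:generic} and put $R=A_\Sigma$. This ring is semilocal with residue ring $S$ by Lemma~\ref{lem:semilocal}, its relation is $\prec$ by Proposition~\ref{prop:localization}, and its two monoids are given by Theorem~\ref{thm:description}. For (ii), given a closed saturated submonoid $M$, apply (i) to $\prec_M$ and use Proposition~\ref{prop:completions}.
\end{proof}

\section{Some applications}\label{sec:applications}

From now on, $S$ is an algebra over a field $K$. We begin with the projective modules that are finitely generated modulo the radical, whose classes form the monoid $\V^*(R)\cap\N^k$. For $W\subseteq\N^k$, let $\overline W$ be the set of suprema in $\Nb^k$ of increasing sequences in $W$.

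\begin{corollary}\label{cor:finite}
A submonoid $W$ of $\N^k$ equals $\V^*(R)\cap\N^k$ for some semilocal ring $R$ with residue ring $S$ if and only if it is saturated. In that case, $R$ can be chosen with $\V^*(R)=\overline W$.
\end{corollary}
\begin{proof}
Necessity is clear from Theorem~\ref{thm:main}. If $W$ is saturated, write $c\prec d$ when $c\leq w+tu\leq d$ for some $w\in W$ and $t\in\Z$. This relation is admissible. If $c\geq0$, then $w+tu\in W$ by saturation, so every rapidly increasing sequence is interlaced with an increasing sequence in $W$. Conversely, increasing sequences in $W$ are rapidly increasing. Thus $\C(\prec)=\overline W$, whose finite part is $W$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
{\rm With the coordinatewise order, every element of $W$ is compact, and $\overline W$ is the completion of $W$ in the sense of \cite{abp}. It is the smallest monoid $\V^*(R)$ with finite part $W$, but there may be others. For $u=(1,1)$, the monoid
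\[
\{(n,n)\mid n\in\Nb\}\cup\{(\infty,n)\mid n\in\N\}
\]
is closed and saturated, and $(\infty,0)$ is not a supremum of its finite elements. This is why we complete along a relation on $\N^k$, and not along the way-below relation of the finite part.}
\end{remark}

\begin{corollary}\label{cor:any}
Let $H$ be any submonoid of $\N^r$. Then there is a semilocal ring $R$ with residue ring $K^{r+1}$ such that the elements of $\V^*(R)$ with last coordinate zero are exactly those of $\overline H\times\{0\}$.
\end{corollary}
\begin{proof}
Here $u=(1,\dots,1)$. Put $W=(H\times\{0\})+\N u$. If $x+u=(h,0)+tu$, the last coordinate shows that $t\geq1$, so $W$ is saturated. Take $R$ with $\V^*(R)=\overline W$.
\end{proof}

\begin{examples}\label{ex:new}
{\rm (i). Let $H\subseteq\N$ be generated by $2$ and $3$. We obtain a semilocal ring with residue ring $K^2$ that has projective modules of dimensions $(2,0)$ and $(3,0)$, but none of dimension $(1,0)$. Any homogeneous linear inequality or congruence satisfied by the first two vectors is satisfied by the third. Thus the systems of \cite{hp2} do not describe all semilocal rings, even among those with two simple modules.

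(ii). Let $H=\{(0,0)\}\cup\{(n,m)\in\N^2\mid m\geq1\}$. We obtain a semilocal ring $R$ with residue ring $K^3$ that has a projective module $P_n$ of dimension $(n,1,0)$ for every $n\in\Nb$. Each $P_n$ is indecomposable, because every nonzero element of $\overline H$ has nonzero second coordinate. Hence $R$ has infinitely many pairwise non-isomorphic indecomposable projective modules, and $\V^*(R)$ is not finitely generated. The indecomposable module $P_\infty$ is not finitely generated modulo its radical. By Theorem~\ref{thm:prihoda}, we have $P_n\oplus P_m\cong P_0\oplus P_{n+m}$ for all $n$, $m\in\Nb$.

(iii). For $X\subseteq\N$, let $H$ be generated by the vectors $(n,1)$ with $n\in X$. For $n\in\N$, the resulting ring has a projective module of dimension $(n,1,0)$ if and only if $n\in X$. So continuum many submonoids of $\Nb^3$ occur, whereas finite systems define only countably many.}
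\end{examples}

Three simple modules are needed for the second of these examples.

\begin{proposition}
If a semilocal ring $R$ has at most two simple modules, then $\V^*(R)$ is finitely generated. In particular, $R$ has only finitely many indecomposable projective modules.
\end{proposition}
\begin{proof}
Every submonoid of $\Nb$ is finitely generated, so let $k=2$ and put $M=\V^*(R)$. By saturation, $M$ is generated by $u$, $(\infty,\infty)$ and its elements $x$ with $x_1<u_1$ or $x_2<u_2$. By symmetry, it suffices to show that $X=\{x\in M\mid x_2<u_2\}$ lies in a finitely generated submonoid of $M$.

We may assume that $X$ is infinite. Only finitely many of its elements have an infinite coordinate, so it contains a finite $x$ with $u_2x_1>u_1x_2$. Then $u_2x-x_2u=(g,0)$ with $g>0$, and this vector lies in $M$ by saturation. Sort the finite elements of $X$ according to their second coordinate and to the residue of their first coordinate modulo $g$. There are finitely many classes, and each is contained in $y+\N(g,0)$, where $y$ is its least element.

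For the last assertion, an indecomposable projective module is countably generated by \cite{kap}, and its class belongs to every generating set of $M$.
\end{proof}

Fuller and Shutters asked in \cite{fs} whether the freeness of all projective modules over a semilocal ring is a left-right symmetric property. Herbera and P\v{r}\'{\i}hoda showed in \cite{hp2} that it is not. Since the relation $\prec_R$ governs both sides, we can say exactly how far the symmetry fails.

\begin{theorem}
Let $M$ be a closed saturated submonoid of $\Nb^k$. The following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item There is a semilocal ring $R$ with residue ring $S$ such that $\V^*(R)=M$ and all projective left $R$-modules are free.
\item $M\cap\N^k=\N u$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): Let $x\in M$ be finite, so that $x\prec_Rx$, and choose $t$ with $x\leq tu$. Then $tu-x\prec_R^\op tu-x$. By Theorem~\ref{thm:description}, $tu-x$ is the dimension of a projective left module, and hence a multiple of $u$. Thus $x\in\N u$.

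(ii) $\Rightarrow$ (i): Write $|c|$ for the sum of the coordinates of $c$. Call a pair $(c,d)$ of vectors in $\N^k$ \emph{basic} if there is $x\in M\setminus\N^k$ such that
\begin{enumerate}[{\rm (a)}]
\item $c_i\leq d_i=x_i$ whenever $x_i<\infty$, and
\item $c_i<d_i$ whenever $x_i=\infty$, and in that case also $d_i\geq|u|x_l$ for every $l$ with $x_l<\infty$.
\end{enumerate}
Write $c\prec d$ if
\[
c\leq tu+\sum_jc^j\qquad\text{and}\qquad tu+\sum_jd^j\leq d
\]
for some $t\in\Z$ and some finite, possibly empty, family of basic pairs $(c^j,d^j)$. This is the smallest admissible relation containing the basic pairs. It is contained in $\prec_M$, so $\C(\prec)\subseteq M$. Lemma~\ref{lem:interval} shows that $M\setminus\N^k\subseteq\C(\prec)$, and $\N u\subseteq\C(\prec)$ always holds. Therefore $\C(\prec)=M$.

We now compute $\C(\prec^\op)$. Let $z$ be an element of it other than $(\infty,\dots,\infty)$, and fix $l$ with $z_l<\infty$. Let $y\leq z$ be any finite vector with $y_l=z_l$. By Lemma~\ref{lem:interval}, there are $t\in\Z$ and basic pairs $(c^j,d^j)$ with
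\begin{equation}\label{eq:opposite}
y\leq tu-\sum_jd^j\leq tu-\sum_jc^j\leq z\,.
\end{equation}
In particular $t\geq0$. In the $l$th coordinate these inequalities are equalities. Hence $c^j_l=d^j_l$ for all $j$, so that $|d^j|\geq|u|d^j_l$ by (a) and (b). Moreover, $t\leq tu_l=z_l+\sum_jd^j_l$. It follows that
\[
|y|\leq t|u|-\sum_j|d^j|\leq|u|z_l\,.
\]
As this bound does not depend on $y$, the vector $z$ is finite. We may then take $y=z$ in \eqref{eq:opposite}. A basic pair has $c^j\neq d^j$, so the sums are empty and $z=tu$.

By Theorem~\ref{thm:main}, there is a semilocal ring $R$ with residue ring $S$ such that $\V^*(R)=M$ and $\V^*(R^\op)=\N u\cup\{(\infty,\dots,\infty)\}$. Its countably generated projective left modules are free by Theorem~\ref{thm:prihoda}, and by \cite{kap} so are all its projective left modules.
\end{proof}

\end{document}
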